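\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{quest}[thm]{Question}
\newtheorem{A}[thm]{}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Qcoh}{Qcoh}
\newcommand{\EMP}{\textbf}
\newcommand{\Der}{\mathbf{D}}
\newcommand{\RGamma}{\mathbf{R}\Gamma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Gcal}{\mathcal{G}}
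\newcommand{\Ccal}{\mathcal{C}}

\title[Cotilting complexes over commutative noetherian rings]{Classification of cotilting complexes over commutative noetherian rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Derived equivalence; t-structure; cotilting complex; local cohomology; annihilator theorem.}
\subjclass[2020]{Primary 13D09. Secondary 13D45, 18G80.}

\begin{document}

\begin{abstract}
We determine which cosilting complexes over a commutative noetherian ring are cotilting, that is, which of them induce derived equivalences. The answer is a condition on the annihilators of the local cohomology of the ring, and for excellent rings it amounts to an inequality between heights and depths. As a consequence, we describe the Grothendieck categories derived equivalent to the module category of such a ring of finite Krull dimension. We also extend the criterion to perverse quasi-coherent sheaves on schemes.
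\end{abstract}

\maketitle

\section{Introduction}

A bounded t-structure on a bounded derived category comes with a realization functor from the bounded derived category of its heart \cite{BBD}, and one of the first things to ask is whether this functor is an equivalence. For perverse sheaves, this is a theorem of Be\u{\i}linson \cite{Be}. When both abelian categories are module categories, the equivalences are governed by Rickard's Morita theory \cite{Ri}. That theory produces nothing new from a commutative ring with connected spectrum, whose compact tilting complexes are shifts of projective modules, see \cite{Y}. The supply is much larger if the heart is allowed to be any Grothendieck category. The role of tilting complexes is then played by cotilting complexes, see \cite{St}, \cite{PsV}, and \cite{Vi}.

Cotilting complexes are the cosilting complexes whose powers have no negative self-extensions. Over a commutative noetherian ring $R$, the cosilting complexes are completely known. Alonso Tarr\'{\i}o, Jerem\'{\i}as L\'opez and Saor\'{\i}n \cite{AJS} classified the compactly generated t-structures by sp-filtrations, that is, by decreasing sequences $\phi=(\phi(n))_{n\in\Z}$ of specialization closed subsets of $\Spec(R)$. Hrbek and Nakamura \cite{HN} proved that all homotopically smashing t-structures are of this form. Together with \cite{MV}, this identifies the cosilting complexes, up to equivalence, with the bounded sp-filtrations; see also \cite[Theorem 3.1]{HHZ}. We write $C_\phi$ for the complex and $\Hcal_\phi$ for the heart attached to $\phi$. The classification does not say which $C_\phi$ are cotilting.

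Several families of filtrations have been understood. The cotilting \emph{modules} were classified by Angeleri H\"ugel, Posp\'{\i}\v{s}il, \v{S}\v{t}ov\'{\i}\v{c}ek and Trlifaj \cite{APST}. Pavon and Vit\'oria \cite{PaV} showed that $C_\phi$ is cotilting if $\phi$ has only one non-trivial term, and also if the t-structure restricts to complexes with finitely generated cohomology. Hrbek, Nakamura and \v{S}\v{t}ov\'{\i}\v{c}ek \cite{HNS} treated the slice filtrations, for which no two primes in the same layer $\phi(n)\setminus\phi(n+1)$ are comparable. In the presence of a dualizing complex, the relevant condition there is that $\phi$ comes from a codimension function. Codimension filtrations over general rings were studied further by Hrbek and Martini \cite{HM}.

This leaves the general problem: For which bounded sp-filtrations $\phi$ is $C_\phi$ cotilting? As far as we know, no answer was available even for finitely generated algebras over a field. We give one for all commutative noetherian rings.

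\begin{thm}\label{T01}
Let $R$ be a commutative noetherian ring and $\phi$ a bounded sp-filtration of $\Spec(R)$. The following are equivalent:
\begin{enumerate}
\item[(i)] the realization functor $\Der^b(\Hcal_\phi)\to\Der^b(\mathrm{Mod}\text{-}R)$ is an equivalence;
\item[(ii)] the cosilting complex $C_\phi$ is cotilting;
\item[(iii)] for all $n\in\Z$ and $i\geq 0$, we have
\begin{equation}\label{star}\tag{$*$}
V\big(\Ann_R H^i_{\phi(n)}(R)\big)\subseteq\phi(n-i).
\end{equation}
\end{enumerate}
\end{thm}

The equivalence of (i) and (ii) is an instance of a general result of Psaroudakis and Vit\'oria \cite{PsV}; our contribution is (iii). Conditions of this shape are the subject of Faltings' annihilator theorem \cite{Fa}, which Takahashi \cite{Ta} has applied to a different question, namely when a t-structure restricts to finitely generated modules. For an excellent ring, Kawasaki's version of that theorem \cite{Kw} turns \eqref{star} into
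$$f(\qq)-f(\pp)\leq \hgt(\qq/\pp)+\depth R_\pp\quad\text{for all primes }\pp\subseteq\qq,$$
where $f(\pp)=\max\{n\mid\pp\in\phi(n)\}$, see Corollary~\ref{C:numerical}. The families listed above are compared with \eqref{star} in Remark~\ref{R:known}.

The derived equivalences in \cite{PaV} are obtained by tilting the heart step by step, and those in \cite{HNS} by computing with explicit objects. We do neither. Our method comes from the proof of the main theorem of \cite{HN}, which has its origin in Neeman's work \cite{N}. There, one studies a t-structure through its coaisle: a complex of injective modules is cut into subquotients by the torsion functors $\Gamma_W$, and each piece is placed according to the degrees in which the modules $E(R/\pp)$ occur in it. We apply this procedure to an injective resolution of $R$, which in general does not lie in the coaisle, in order to measure how far it is from doing so. Each piece lies in a prescribed shift of the coaisle up to an error term, and \eqref{star} says that the error terms have large annihilators. The use of annihilators of local cohomology to kill the cohomology of other complexes goes back to Roberts \cite{Ro}.

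The next section proves the equivalence of (ii) and (iii) and draws consequences. In particular, the boundedness of $\phi$ turns out to be automatic for cotilting objects when $\dim R<\infty$. The appendix contains the material on realization functors and extends Theorem~\ref{T01} to schemes. It also shows that \eqref{star} does not characterize the dual notion of a tilting complex, for which we do not obtain a criterion.

\medskip
\noindent{\bf Convention.} Throughout, $R$ is a commutative noetherian ring, $\Der(R)$ is the unbounded derived category of all $R$-modules, and complexes are indexed cohomologically.

\section{Cotilting t-structures over commutative noetherian rings}\label{S:rings}

We first fix notation. The standard t-structure of $\Der(R)$ is given by the subcategories $\Der^{\leq n}$ and $\Der^{\geq n}$, with truncations $\tau^{\leq n}$ and $\tau^{>n}$. Morphism groups in $\Der(R)$ are denoted by $\Hom$. For a specialization closed subset $W$ of $\Spec(R)$, let $\Gamma_W(M)$ be the largest submodule of $M$ with support in $W$, and let $H^i_W=H^i\RGamma_W$.

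An \EMP{sp-filtration} $\phi$ assigns to each $n\in\Z$ a specialization closed subset $\phi(n)$, in such a way that $\phi(n+1)\subseteq\phi(n)$. For $m\in\Z$, put
\begin{align*}
\Der_\phi^{\leq m}&=\{X\in\Der(R)\mid \Supp H^{n+m}(X)\subseteq\phi(n)\ \ \forall n\in\Z\},\\
\Der_\phi^{\geq m}&=\{X\in\Der(R)\mid \RGamma_{\phi(n)}X\in\Der^{\geq n+m}\ \ \forall n\in\Z\}.
\end{align*}

\begin{thm}\label{T:AJS}\emph{(\cite[Theorems 3.10 and 3.11]{AJS})}
For each sp-filtration $\phi$, the subcategories $\Der_\phi^{\leq 0}$ and $\Der_\phi^{\geq 1}$ are the aisle and the coaisle of a compactly generated t-structure in $\Der(R)$. Every compactly generated t-structure arises in this way from a unique $\phi$.
\end{thm}

The heart of this t-structure is $\Hcal_\phi=\Der_\phi^{\leq0}\cap\Der_\phi^{\geq0}$. Its truncation and cohomology functors are denoted by $\tau_\phi^{\leq m}$, $\tau_\phi^{>m}$ and ${}^\phi H^m$; they are $R$-linear. Localization at a multiplicative subset of $R$ preserves $\Der_\phi^{\leq0}$ and $\Der_\phi^{\geq0}$, so it commutes with these functors.

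We call $\phi$ \EMP{bounded} if $\phi(s)=\Spec(R)$ and $\phi(t+1)=\emptyset$ for some $s$ and $t$. In this case
\begin{equation}\label{sandwich}
\Der^{\leq s}\subseteq\Der_\phi^{\leq0}\subseteq\Der^{\leq t}\quad\text{and}\quad\Der^{\geq t}\subseteq\Der_\phi^{\geq0}\subseteq\Der^{\geq s}.
\end{equation}
Hence the t-structure restricts to a bounded t-structure on $\Der^b(R)$. It is also \EMP{non-degenerate}, meaning that $\bigcap_m\Der_\phi^{\leq m}=0=\bigcap_m\Der_\phi^{\geq m}$.

For any $\phi$ with non-degenerate t-structure, no prime $\pp$ lies in all of the sets $\phi(n)$ or in none of them. Otherwise $R/\pp$ would belong to the first intersection, or the injective hull $E(R/\pp)$ to the second. As $R$ has finitely many minimal primes, it follows that $\phi(s)=\Spec(R)$ for some $s$.

\begin{fact}\label{fact}
If the t-structure of $\phi$ is non-degenerate, then $\Hcal_\phi$ is a Grothendieck category, and there is an object $C=C_\phi$ such that
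\begin{align*}
\Der_\phi^{\geq0}&=\{X\mid\Hom(X,C[i])=0\ \ \forall i>0\},\\
\Der_\phi^{\leq0}&=\{X\mid\Hom(X,C[i])=0\ \ \forall i<0\}.
\end{align*}
See \cite[Theorem 4.6]{L} and \cite[A.3 and A.8]{HN}. Such an object is called \EMP{cosilting}, and it is a \EMP{cosilting complex} if $\phi$ is bounded. The functor $\Hom(-,C)$ vanishes on $\Der_\phi^{\leq-1}$ and on $\Der_\phi^{\geq1}$, and all powers $C^\varkappa$ lie in $\Der_\phi^{\geq0}$. The object $C$ is \EMP{cotilting} if $\Hom(C^\varkappa,C[i])=0$ for all $i\neq0$ and all cardinals $\varkappa$. Equivalently, all powers $C^\varkappa$ lie in $\Der_\phi^{\leq0}$.
\end{fact}

For an object $X$ of an $R$-linear category, let $\Ann X=\{a\in R\mid a\cdot\mathrm{id}_X=0\}$. Given a specialization closed subset $W$, we say that $X$ is \EMP{uniformly $W$-torsion} if $V(\Ann X)\subseteq W$. Thus \eqref{star} says that $H^i_{\phi(n)}(R)$ is uniformly $\phi(n-i)$-torsion.

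\begin{lem}\label{L00}
Let $W$ be a specialization closed subset of $\Spec(R)$.
\begin{enumerate}
\item Every $R$-linear functor preserves uniformly $W$-torsion objects.
\item The uniformly $W$-torsion objects are closed under subobjects, quotients and extensions in any $R$-linear abelian category, and under shifts and extensions in $\Der(R)$.
\item An $R$-module $M$ is uniformly $W$-torsion if and only if $\Supp M^\varkappa\subseteq W$ for all cardinals $\varkappa$.
\end{enumerate}
\end{lem}
\begin{proof}
In (1) and (2), only extensions need an argument. Let $X\to Y\to X'$ be a short exact sequence or a part of a triangle, and take $a\in\Ann X$ and $b\in\Ann X'$. Then $b\cdot\mathrm{id}_Y$ factors through $X$, and so $ab\in\Ann Y$. Hence $V(\Ann Y)\subseteq V(\Ann X)\cup V(\Ann X')$.

For (3), every power of $M$ is killed by $\Ann M$, while the element $(x)_{x\in M}$ of $M^M$ has annihilator exactly $\Ann M$.
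\end{proof}

\emph{For the rest of the proof of Theorem~\ref{T01}, we fix an sp-filtration $\phi$ with non-degenerate t-structure and write $C=C_\phi$. We do not assume that $\phi$ is bounded until Lemma~\ref{L04}.}

\begin{lem}\label{L01}
The functor $\Hom(-,C)$ is exact and faithful on $\Hcal_\phi$, and there is a natural $R$-linear isomorphism $\Hom(X,C)\cong\Hom({}^\phi H^0(X),C)$ for $X\in\Der(R)$. In particular,
$$\Ann H^j(C)=\Ann {}^\phi H^{-j}(R)\quad\text{for all }j\in\Z.$$
\end{lem}
\begin{proof}
Since $\Hom(-,C)$ vanishes on $\Der_\phi^{\geq1}$ and on $\Der_\phi^{\leq-1}$, it inverts both morphisms in $X\leftarrow\tau_\phi^{\leq0}X\to{}^\phi H^0(X)$. For the same reason, $\Hom(B,C[i])=0$ for $B\in\Hcal_\phi$ and $i\neq0$, which gives exactness. If also $\Hom(B,C)=0$, then $B\in\Der_\phi^{\leq-1}$ by Fact~\ref{fact}, and so $B=0$. An exact functor which kills no non-zero object is faithful. Therefore $\Ann B=\Ann\Hom(B,C)$ for $B\in\Hcal_\phi$. It remains to apply this to $B={}^\phi H^{-j}(R)$, using
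\[H^j(C)\cong\Hom(R[-j],C)\cong\Hom({}^\phi H^{-j}(R),C).\qedhere\]
\end{proof}

The following corollary removes $C$ from the problem.

\begin{cor}\label{C01}
The object $C$ is cotilting if and only if ${}^\phi H^{-j}(R)$ is uniformly $\phi(j)$-torsion for every $j\in\Z$.
\end{cor}
\begin{proof}
We have $H^j(C^\varkappa)=H^j(C)^\varkappa$. Hence $C$ is cotilting if and only if $\Supp H^j(C)^\varkappa\subseteq\phi(j)$ for all $j$ and $\varkappa$. Now use Lemma~\ref{L00}(3) and Lemma~\ref{L01}.
\end{proof}

It remains to compare the objects ${}^\phi H^{-j}(R)$ with the local cohomology of $R$. We recall how complexes of injective modules are cut into pieces, as in \cite[Lemmas 2.12 and 2.13]{HN}. Every injective module is a coproduct of modules $E(R/\pp)$, and $\Gamma_W$ picks out the summands with $\pp\in W$. Represent $X\in\Der^+(R)$ by a bounded below complex $J$ of injective modules and put $L_WX=J/\Gamma_WJ$. This defines an $R$-linear triangulated functor $L_W$ on $\Der^+(R)$, together with a triangle
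$$\RGamma_WX\to X\to L_WX\to\RGamma_WX[1].$$
The components of $J/\Gamma_WJ$ are coproducts of modules $E(R/\pp)$ with $\pp\notin W$.

\begin{lem}\label{L02}
Let $m,n\in\Z$. Let $J$ be a complex concentrated in degrees $\geq m$ whose components are coproducts of modules $E(R/\pp)$ with $\pp\notin\phi(n+1)$. Then $J\in\Der_\phi^{\geq m-n}$. Consequently:
\begin{enumerate}
\item $L_{\phi(n+1)}X\in\Der_\phi^{\geq m-n}$ for every $X\in\Der^{\geq m}$;
\item $S^{-1}R\in\Der_\phi^{\geq-n}$ if $S$ is a multiplicative subset meeting every prime in $\phi(n+1)$.
\end{enumerate}
\end{lem}
\begin{proof}
We have $\RGamma_{\phi(r)}J=\Gamma_{\phi(r)}J$ for all $r$. This complex is zero if $r>n$. If $r\leq n$, it lies in $\Der^{\geq m}\subseteq\Der^{\geq r+m-n}$. This proves the first claim. For (1), choose an injective resolution of $X$ concentrated in degrees $\geq m$. For (2), take an injective resolution of $S^{-1}R$ over $S^{-1}R$. It only involves modules $E(R/\pp)$ with $\pp\cap S=\emptyset$.
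\end{proof}

We prove the necessity of \eqref{star} in a form which also applies to unbounded filtrations.

\begin{lem}\label{L03}
Assume that $C$ is cotilting. Let $S$ be a multiplicative subset of $R$ which meets every prime in $\phi(t+1)$ for some $t$, and let $W\subseteq\phi(n)$ be specialization closed. Then the $R$-module $H^i_W(S^{-1}R)$ is uniformly $\phi(n-i)$-torsion for every $i$.
\end{lem}
\begin{proof}
Put $j=n-i$ and consider the triangle
$$Y\to S^{-1}R\to Y'\to Y[1],\qquad Y=\tau_\phi^{\leq-j}(S^{-1}R),\quad Y'=\tau_\phi^{>-j}(S^{-1}R).$$
By Lemma~\ref{L02}(2), $S^{-1}R\in\Der_\phi^{\geq-t}$. Hence $Y$ is a finite extension of the objects ${}^\phi H^{-l}(S^{-1}R)[l]$ with $j\leq l\leq t$. The object ${}^\phi H^{-l}(S^{-1}R)\cong S^{-1}\,{}^\phi H^{-l}(R)$ is uniformly $\phi(l)$-torsion by Corollary~\ref{C01}, and $\phi(l)\subseteq\phi(j)$. By Lemma~\ref{L00}, both $Y$ and $H^i_W(Y)$ are uniformly $\phi(j)$-torsion.

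As $Y'\in\Der_\phi^{\geq1-j}$, we have $\RGamma_{\phi(n)}Y'\in\Der^{\geq i+1}$. Then also $\RGamma_WY'\cong\RGamma_W\RGamma_{\phi(n)}Y'$ lies in $\Der^{\geq i+1}$. Therefore $H^i_W(Y)\to H^i_W(S^{-1}R)$ is surjective, and the claim follows.
\end{proof}

\begin{lem}\label{L04}
If $\phi$ is bounded and \eqref{star} holds for all $n$ and $i$, then $C$ is cotilting.
\end{lem}
\begin{proof}
Fix $j\in\Z$. Let $\Ccal$ be the class of all $X\in\Der(R)$ such that ${}^\phi H^{-j}(X)$ is uniformly $\phi(j)$-torsion. By Corollary~\ref{C01}, we have to show that $R\in\Ccal$. The class $\Ccal$ contains $\Der_\phi^{\geq1-j}$. By Lemma~\ref{L00}, it also contains all uniformly $\phi(j)$-torsion objects of $\Der(R)$, and it is closed under extensions.

Put $X_n=\RGamma_{\phi(n)}R$. Since $\phi$ is bounded, $X_n\cong R$ for $n\ll0$ and $X_n=0$ for $n\gg0$. In view of the triangles
$$X_{n+1}\to X_n\to L_{\phi(n+1)}X_n\to X_{n+1}[1],$$
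it is enough to show that $L_{\phi(n+1)}X_n\in\Ccal$ for each $n$. Applying $L_{\phi(n+1)}$ to a standard truncation triangle of $X_n$, we get a triangle
$$L_{\phi(n+1)}\tau^{\leq n-j}X_n\to L_{\phi(n+1)}X_n\to L_{\phi(n+1)}\tau^{>n-j}X_n\to.$$
The third term lies in $\Der_\phi^{\geq1-j}\subseteq\Ccal$, by Lemma~\ref{L02}(1) with $m=n-j+1$.

The complex $\tau^{\leq n-j}X_n$ is a finite extension of shifts of the modules $H^i_{\phi(n)}(R)$ with $0\leq i\leq n-j$. For these $i$ we have $\phi(n-i)\subseteq\phi(j)$, so \eqref{star} shows that each of these modules is uniformly $\phi(j)$-torsion. By Lemma~\ref{L00}, the same holds for $\tau^{\leq n-j}X_n$ and for the first term of the triangle. Thus both outer terms belong to $\Ccal$, and so does the middle one.
\end{proof}

Lemma~\ref{L04}, together with Lemma~\ref{L03} for $S=\{1\}$ and $W=\phi(n)$, gives the equivalence of (ii) and (iii) in Theorem~\ref{T01}. The equivalence with (i) is recalled with a proof in \ref{SS:cotilting}, and this completes the proof of the theorem. We turn to its consequences.

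The ring $R$ is \EMP{CM-excellent} if it is universally catenary, the formal fibres of its local rings are Cohen--Macaulay, and every finitely generated $R$-algebra has open Cohen--Macaulay locus. Excellent rings and homomorphic images of Cohen--Macaulay rings are examples.

\begin{cor}\label{C:numerical}
Let $R$ be CM-excellent, let $\phi$ be a bounded sp-filtration, and put $f(\pp)=\max\{n\mid\pp\in\phi(n)\}$. Then $C_\phi$ is cotilting if and only if
\begin{equation}\label{star2}\tag{$**$}
f(\qq)-f(\pp)\leq\hgt(\qq/\pp)+\depth R_\pp\quad\text{for all primes }\pp\subseteq\qq.
\end{equation}
\end{cor}
\begin{proof}
We use the annihilator theorem in the form \cite[Theorem 1.1]{Kw}. For specialization closed subsets $W\subseteq W'$ and $r>0$, it states that $H^i_W(R)$ is uniformly $W'$-torsion for all $i<r$ if and only if $\hgt(\qq/\pp)+\depth R_\pp\geq r$ for all $\pp\subseteq\qq$ with $\pp\notin W'$ and $\qq\in W$.

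As $\phi$ is decreasing, condition (iii) of Theorem~\ref{T01} says that $H^i_{\phi(n)}(R)$ is uniformly $\phi(m)$-torsion whenever $m\leq n$ and $i<n-m+1$. It is therefore equivalent to
$$\hgt(\qq/\pp)+\depth R_\pp\geq n-m+1\quad\text{whenever }\pp\subseteq\qq\text{ and }f(\pp)<m\leq n\leq f(\qq).$$
If $f(\pp)<f(\qq)$, the largest value of $n-m+1$ is $f(\qq)-f(\pp)$. If $f(\pp)=f(\qq)$, then \eqref{star2} holds trivially for this pair.
\end{proof}

\begin{remark}\label{R:known}
The earlier results fit into Theorem~\ref{T01} as follows.
\begin{enumerate}
\item The cotilting modules of \cite{APST} correspond to the bounded filtrations with $\phi(0)=\Spec(R)$ and $H^i_{\phi(n)}(R)=0$ for $i<n$. For $i\geq n$, the right-hand side of \eqref{star} is the whole spectrum.
\item If $\phi(0)=\Spec(R)$ and $\phi(2)=\emptyset$, only the case $(n,i)=(1,0)$ of \eqref{star} needs checking. It holds since $H^0_{\phi(1)}(R)$ is finitely generated. This recovers the first result of \cite{PaV} mentioned in the introduction.
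\item By Lemma~\ref{L02}(2), the complex ${}^\phi H^{-j}(R)$ vanishes at every prime outside $\phi(j)$. If it has finitely generated total cohomology, it is therefore uniformly $\phi(j)$-torsion. So Corollary~\ref{C01} recovers the second result of \cite{PaV}.
\item The slice filtrations of \cite{HNS} are those for which $f$ is strictly increasing. Over a CM-excellent ring, \eqref{star2} then forces $f(\qq)-f(\pp)=\hgt(\qq/\pp)$, first for minimal $\pp$, and then for all $\pp\subseteq\qq$ since $R$ is catenary. Conversely, this equality implies \eqref{star2}.
\end{enumerate}
\end{remark}

\begin{example}
Let $(R,\mm)$ be local and $r\geq1$. Put $\phi(n)=\Spec(R)$ for $n\leq0$, $\phi(n)=\{\mm\}$ for $1\leq n\leq r$, and $\phi(n)=\emptyset$ for $n>r$. By Theorem~\ref{T01}, $C_\phi$ is cotilting if and only if $H^i_\mm(R)$ has finite length for all $i<r$. For instance, let $k$ be a field, let $R$ be the localization of $k+(x,y,z)^2\subseteq k[x,y,z]$ at its irrelevant ideal, and take $r=3$. Then $H^0_\mm(R)=H^2_\mm(R)=0$ and $H^1_\mm(R)\cong k^3$, so $C_\phi$ is cotilting. This filtration belongs to none of the four families above. For the third one, note that it violates the weak Cousin condition, which is necessary for the t-structure to restrict \cite[\S 4]{AJS}.
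\end{example}

The last two corollaries rest on the following bound.

\begin{lem}\label{L05}
Let $\phi$ be an sp-filtration with non-degenerate t-structure such that $C_\phi$ is cotilting. If $\qq\in\phi(n)$, then $\phi(n-\dim R_\qq)$ contains a minimal prime of $R$.
\end{lem}
\begin{proof}
Put $d=\dim R_\qq$ and choose a minimal prime $\pp\subseteq\qq$ with $\dim R_\qq/\pp R_\qq=d$. Then $\pp R_\qq$ is an attached prime of $H^d_{\qq R_\qq}(R_\qq)$ by \cite[Theorem 7.3.2]{BS}, so $\pp$ contains the annihilator of this module in $R$. There is $t$ with $\qq\notin\phi(t+1)$, and then $S=R\setminus\qq$ meets every prime in $\phi(t+1)$. Lemma~\ref{L03} with $W=V(\qq)$ and $i=d$ yields $\pp\in\phi(n-d)$.
\end{proof}

\begin{cor}\label{C:Groth}
Let $\Gcal$ be a Grothendieck category and $F\colon\Der(\Gcal)\to\Der(R)$ a triangle equivalence. Assume that $\dim R<\infty$, or that $F$ restricts to an equivalence of the bounded derived categories. Then $F$ identifies $\Gcal$ with $\Hcal_\phi$ for a bounded sp-filtration $\phi$ satisfying \eqref{star}.
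\end{cor}
\begin{proof}
Transport the standard t-structure along $F$. The result is non-degenerate, its coaisle is closed under coproducts, and its heart is a Grothendieck category. Such a t-structure is homotopically smashing, see \cite[Theorem 4.6]{L} and \cite[A.8]{HN}, and hence compactly generated by \cite[Theorem 1.1]{HN}. Let $\phi$ be its sp-filtration. If $E$ is an injective cogenerator of $\Gcal$, we may take $C_\phi=F(E)$. Powers of $E$ in $\Gcal$ are also powers in $\Der(\Gcal)$, so $C_\phi$ is cotilting. By Theorem~\ref{T01}, it remains to see that $\phi(n)=\emptyset$ for $n\gg0$.

Choose $u$ such that $\phi(u)$ contains no minimal prime. If $\dim R<\infty$, then $\phi(u+\dim R)=\emptyset$ by Lemma~\ref{L05}. In the other case, the module $M=\bigoplus_\pp R/\pp$ lies in $\Der_\phi^{\geq m}$ for some $m$. As $H^0_{\phi(n)}(M)\neq0$ whenever $\phi(n)\neq\emptyset$, we get $\phi(n)=\emptyset$ for $n>-m$.
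\end{proof}

Conversely, for each bounded $\phi$ satisfying \eqref{star}, the heart $\Hcal_\phi$ is a Grothendieck category, and the equivalence in Theorem~\ref{T01} extends to the unbounded derived categories by \cite[\S 7]{Vi}. So for $\dim R<\infty$, these hearts are exactly the Grothendieck categories derived equivalent to $\mathrm{Mod}\text{-}R$.

\begin{cor}\label{C:CM}
If $R$ is Cohen--Macaulay with irreducible spectrum, then every cotilting complex over $R$ is isomorphic to a shift of a module.
\end{cor}
\begin{proof}
Let the complex be $C=C_\phi$. After a shift, the unique minimal prime lies in $\phi(0)\setminus\phi(1)$. Then $\phi(0)=\Spec(R)$, so $C\in\Der^{\geq0}$. By Lemma~\ref{L05}, every $\qq\in\phi(n)$ satisfies $n\leq\dim R_\qq=\depth R_\qq$. Hence $E(R/\qq)$ does not occur in degrees below $n$ of the minimal injective resolution of $R$. Thus $R\in\Der_\phi^{\geq0}$, and $H^j(C)=\Hom(R,C[j])=0$ for $j>0$.
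\end{proof}

\appendix
\section{Derived equivalences for perverse quasi-coherent sheaves and tilting complexes}

\begin{A}{\bf Realization functors.}\label{SS:real}
Let $\Gcal$ be a Grothendieck category, and consider a bounded t-structure on $\Der^b(\Gcal)$ with heart $\Hcal$. Write ${}^t\Der^{\geq0}$ for its non-negative part and ${}^tH^0$ for its cohomology functor. By \cite[\S 3.1]{BBD}, the inclusion of $\Hcal$ extends to a t-exact \EMP{realization functor} $\Der^b(\Hcal)\to\Der^b(\Gcal)$. By \cite[Proposition 3.1.16]{BBD}, this functor is an equivalence if and only if the following holds: for all $B',B\in\Hcal$ and $n>0$, each morphism $B'[-n]\to B$ becomes zero after composition with some monomorphism $B\to H$ of $\Hcal$. We use this criterion in the following standard form.
\end{A}

\begin{lem}\label{L:real}
The realization functor is an equivalence if and only if every $X\in{}^t\Der^{\geq0}$ admits a morphism $u\colon X\to H$ such that $H\in\Hcal$ and ${}^tH^0(u)$ is a monomorphism.
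\end{lem}
\begin{proof}
If the functor is an equivalence, then $X$ comes from a complex over $\Hcal$ concentrated in non-negative degrees. Take for $u$ the projection onto its term of degree zero.

Conversely, complete a morphism $B'[-n]\to B$ as in \ref{SS:real} to a triangle $B'[-n]\to B\to X\to B'[1-n]$. Then $X\in{}^t\Der^{\geq0}$, and $B\to{}^tH^0(X)$ is a monomorphism. The composite of $B\to X$ with $u$ is the required monomorphism.
\end{proof}

\begin{A}{\bf Cotilting complexes and derived equivalences.}\label{SS:cotilting}
For completeness, we deduce the equivalence of (i) and (ii) in Theorem~\ref{T01}, which is due to \cite[\S 5]{PsV}. Let $\phi$ be bounded and $C=C_\phi$. By \eqref{sandwich}, $C\in\Der^{\geq s}$ and $H^j(C)=\Hom(R[-j],C)=0$ for $j>t$. So all powers of $C$ lie in $\Der^b(R)$.

Suppose that $C$ is cotilting. For $X\in\Der^b(R)$, the canonical morphism $u\colon X\to C^{\Hom(X,C)}$ has its target in $\Hcal_\phi$, and $\Hom(u,C)$ is surjective. By Lemma~\ref{L01}, ${}^\phi H^0(u)$ is a monomorphism, and Lemma~\ref{L:real} gives (i).

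Conversely, assume (i), and let $u\colon C^\varkappa\to H$ be as in Lemma~\ref{L:real}. The cone $N$ of $u$ lies in $\Der_\phi^{\geq0}$, so $\Hom(N[-1],C^\varkappa)=0$. Hence $u$ is a split monomorphism, and $C^\varkappa\in\Hcal_\phi$.
\end{A}

\begin{A}{\bf Perverse quasi-coherent sheaves.}
Let $X$ be a separated noetherian scheme of finite Krull dimension, and let $\phi$ be a bounded sp-filtration of $X$. The formulas preceding Theorem~\ref{T:AJS}, read with local cohomology sheaves, define a bounded t-structure on $\Der^b(\Qcoh X)\simeq\Der^b_{\mathrm{qc}}(X)$, see \cite[\S 3]{Ks}. Its heart $\Hcal_\phi(X)$ is the category of \EMP{perverse quasi-coherent sheaves}. For an open subset $U$, let $\phi_U(n)=\phi(n)\cap U$.
\end{A}

\begin{thm}\label{T:schemes}
The following are equivalent:
\begin{enumerate}
\item[(i)] the realization functor $\Der^b(\Hcal_\phi(X))\to\Der^b(\Qcoh X)$ is an equivalence;
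\item[(ii)] $\phi_U$ satisfies \eqref{star} for every affine open subset $U$;
\item[(iii)] $\phi_U$ satisfies \eqref{star} for all members $U$ of some affine open cover.
\end{enumerate}
\end{thm}
\begin{proof}
Let $\iota\colon U\to X$ be the inclusion of an affine open subset. The functor $\iota^*$ is t-exact, since the t-structure is defined by local conditions. We claim that $\iota_*$ is t-exact too. For an affine open $\Spec(A)\subseteq X$, the intersection $U\cap\Spec(A)=\Spec(B)$ is affine, and over $\Spec(A)$ the functor $\iota_*$ is the restriction of scalars along $A\to B$. It is exact and sends $E_B(B/\pp)$ to the indecomposable injective $A$-module at the same point. So it commutes with $\Gamma_{\phi(n)}$ and $\RGamma_{\phi(n)}$, which proves the claim.

By Theorem~\ref{T01}, it now suffices to compare the condition of Lemma~\ref{L:real} on $X$ and on affine open subsets. Assume (i), and let $F$ be a non-negative object on $U$. Apply the lemma to $\iota_*F$ and restrict the resulting morphism to $U$. As $\iota^*\iota_*F\cong F$, this proves (ii). Clearly (ii) implies (iii).

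Assume (iii). We may suppose that the cover is finite, with inclusions $\iota_1,\dots,\iota_r$. For a non-negative object $F$ on $X$, choose morphisms $u_l\colon\iota_l^*F\to H_l$ as in Lemma~\ref{L:real}, and consider
$$F\xrightarrow{\ \eta\ }\bigoplus_l\iota_{l*}\iota_l^*F\xrightarrow{\ \bigoplus\iota_{l*}u_l\ }\bigoplus_l\iota_{l*}H_l.$$
By t-exactness, the last object lies in the heart, and the second morphism induces a monomorphism on ${}^\phi H^0$. Each $\iota_l^*\eta$ is a split monomorphism. Hence the kernel of ${}^\phi H^0(\eta)$ vanishes on every member of the cover, and so it is zero. Lemma~\ref{L:real} gives (i).
\end{proof}

In particular, if $X$ is of finite type over a field, then Corollary~\ref{C:numerical} shows that (i) holds exactly when
$$f(y)-f(x)\leq\dim\mathcal{O}_{\overline{\{x\}},y}+\depth\mathcal{O}_{X,x}\quad\text{for all }x\in X\text{ and }y\in\overline{\{x\}}.$$

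\begin{A}{\bf Tilting complexes.}\label{SS:tilting}
Write $X^+=\Hom_\Z(X,\mathbb{Q}/\Z)$. For every bounded sp-filtration $\phi$ of $\Spec(R)$, there is a silting complex $T=T_\phi$ such that one may take $C_\phi=T^+$, and such that
$$\Hom(T,X[i])=0\ \ \forall i>0\iff X^+\in\Der_\phi^{\geq0}.$$
See \cite[Theorem 3.3]{AH} and \cite[\S 3]{BHM}. The complex $T$ is \EMP{tilting} if $\Hom(T,T^{(\varkappa)}[i])=0$ for all $i<0$ and all cardinals $\varkappa$. If $T^+$ is cotilting, then $T$ is tilting, and the tilting complexes obtained in this way are called decent in \cite{Hr}. Thus Theorem~\ref{T01} also classifies the decent tilting complexes. However, \eqref{star} is not necessary for $T$ to be tilting, even over a hypersurface.
\end{A}

\begin{example}\label{E:conifold}
Let $k$ be a field, $B=k[x,y,z]$, and
$$R=k[x,y,xz,yz]\subseteq B,\qquad I=(x,y)R.$$
So $R$ is the coordinate ring of the three-dimensional quadric cone. Put $\phi(n)=\Spec(R)$ for $n\leq0$, $\phi(1)=\phi(2)=V(I)$, and $\phi(n)=\emptyset$ for $n\geq3$. We claim that $T=T_\phi$ is tilting, while $T^+$ is not cotilting.

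Since $R[x^{-1}]\cap R[y^{-1}]=B$, the \v{C}ech complex gives $H^1_I(R)\cong B/R$. This module has a basis of the monomials $x^ay^bz^c$ with $a+b<c$, and $I^r(B/R)$ is spanned by those with $r\leq a+b<c$. Therefore
\begin{equation}\label{sep}
I^rH^1_I(R)\neq0\ \text{ for all }r,\qquad\text{but}\qquad\bigcap_rI^rH^1_I(R)=0.
\end{equation}
The first statement shows that \eqref{star} fails for $(n,i)=(2,1)$. So $T^+$ is not cotilting.

We collect three properties of $T$. As $T^+\in\Der_\phi^{\geq0}$, we have $T\in\Der^{\leq0}$ and $\Gamma_I(H^0(T)^+)=0$, and the latter means $H^0(T)=IH^0(T)$. Next, $(M[2])^+\in\Der_\phi^{\geq0}$ for every module $M$, so $\Hom(T,M[i])=0$ for $i>2$. Thus $T$ is represented by a complex of projective modules in degrees $-2,-1,0$. Finally, for $a\in I$ we have $R[a^{-1}]\in\Der_\phi^{\geq0}$ by Lemma~\ref{L02}(2). Hence
$$\big(H^{-i}(T)[a^{-1}]\big)^+\cong\Hom(R[a^{-1}],T^+[i])=0\quad\text{for }i>0,$$
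so $H^{-1}(T)$ and $H^{-2}(T)$ are $I$-power torsion.

Write $T^{(\varkappa)}$ as $P=(P^{-2}\to P^{-1}\to P^0)$ with projective terms. As $R$ is a domain, the torsion module $H^{-2}(P)\subseteq P^{-2}$ is zero. For $Q=P^{-1}/P^{-2}$, the long exact sequence of local cohomology gives embeddings
$$H^{-1}(P)\subseteq\Gamma_I(Q)\subseteq H^1_I(P^{-2}).$$
The last module is a summand of a coproduct of copies of $H^1_I(R)$. By \eqref{sep}, it has no non-zero submodule $N$ with $N=IN$. Consequently,
$$\Hom(T,P[-1])\cong\Hom_R(H^0(T),H^{-1}(P))=0.$$
The groups $\Hom(T,P[i])$ with $i\leq-2$ vanish for degree reasons. Hence $T$ is tilting.
\end{example}

The example suggests that on the tilting side, annihilation in \eqref{star} must be partly replaced by a separatedness condition. We leave this open.

\begin{quest}
Can the bounded sp-filtrations $\phi$ for which $T_\phi$ is tilting be characterized in terms of the modules $H^i_{\phi(n)}(R)$?
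\end{quest}

\begin{thebibliography}{APST}

\bibitem[AJS]{AJS} L.~Alonso Tarr\'{\i}o, A.~Jerem\'{\i}as L\'opez, and M.~Saor\'{\i}n, \emph{Compactly generated t-structures on the derived category of a Noetherian ring}, J. Algebra \textbf{324} (2010), 313--346.

\bibitem[AH]{AH} L.~Angeleri H\"ugel and M.~Hrbek, \emph{Parametrizing torsion pairs in derived categories}, Represent. Theory \textbf{25} (2021), 679--731.

\bibitem[APST]{APST} L.~Angeleri H\"ugel, D.~Posp\'{\i}\v{s}il, J.~\v{S}\v{t}ov\'{\i}\v{c}ek, and J.~Trlifaj, \emph{Tilting, cotilting, and spectra of commutative noetherian rings}, Trans. Amer. Math. Soc. \textbf{366} (2014), 3487--3517.

\bibitem[Be]{Be} A.~A.~Be\u{\i}linson, \emph{On the derived category of perverse sheaves}, in: K-theory, arithmetic and geometry, Lecture Notes in Math. 1289, Springer, 1987, 27--41.

\bibitem[BBD]{BBD} A.~A.~Be\u{\i}linson, J.~Bernstein, and P.~Deligne, \emph{Faisceaux pervers}, Ast\'erisque \textbf{100} (1982).

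\bibitem[BHM]{BHM} S.~Breaz, M.~Hrbek, and G.~C.~Modoi, \emph{Silting, cosilting, and extensions of commutative rings}, arXiv:2204.01374.

\bibitem[BS]{BS} M.~P.~Brodmann and R.~Y.~Sharp, \emph{Local cohomology}, second edition, Cambridge University Press, 2013.

\bibitem[Fa]{Fa} G.~Faltings, \emph{\"Uber die Annulatoren lokaler Kohomologiegruppen}, Arch. Math. (Basel) \textbf{30} (1978), 473--476.

\bibitem[Hr]{Hr} M.~Hrbek, \emph{Topological endomorphism rings of tilting complexes}, J. Lond. Math. Soc. \textbf{109} (2024).

\bibitem[HHZ]{HHZ} M.~Hrbek, J.~Hu, and R.~Zhu, \emph{On silting complexes associated to $n$-silting modules}, arXiv:2602.13794.

\bibitem[HM]{HM} M.~Hrbek and L.~Martini, \emph{Product-complete tilting complexes and Cohen--Macaulay hearts}, Rev. Mat. Iberoam. \textbf{40} (2024).

\bibitem[HN]{HN} M.~Hrbek and T.~Nakamura, \emph{Telescope conjecture for homotopically smashing t-structures over commutative noetherian rings}, J. Pure Appl. Algebra \textbf{225} (2021), 106571.

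\bibitem[HN\v{S}]{HNS} M.~Hrbek, T.~Nakamura, and J.~\v{S}\v{t}ov\'{\i}\v{c}ek, \emph{Tilting complexes and codimension functions over commutative noetherian rings}, Nagoya Math. J. \textbf{255} (2024).

\bibitem[Ks]{Ks} M.~Kashiwara, \emph{t-structures on the derived categories of holonomic $\mathcal{D}$-modules and coherent $\mathcal{O}$-modules}, Mosc. Math. J. \textbf{4} (2004), 847--868.

\bibitem[Kw]{Kw} T.~Kawasaki, \emph{On Faltings' annihilator theorem}, Proc. Amer. Math. Soc. \textbf{136} (2008), 1205--1211.

\bibitem[L]{L} R.~Laking, \emph{Purity in compactly generated derivators and t-structures with Grothendieck hearts}, Math. Z. \textbf{295} (2020), 1615--1641.

\bibitem[MV]{MV} F.~Marks and J.~Vit\'oria, \emph{Silting and cosilting classes in derived categories}, J. Algebra \textbf{501} (2018), 526--544.

\bibitem[N]{N} A.~Neeman, \emph{The chromatic tower for $D(R)$}, Topology \textbf{31} (1992), 519--532.

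\bibitem[PaV]{PaV} S.~Pavon and J.~Vit\'oria, \emph{Hearts for commutative noetherian rings: torsion pairs and derived equivalences}, Doc. Math. \textbf{26} (2021), 829--871.

\bibitem[PsV]{PsV} C.~Psaroudakis and J.~Vit\'oria, \emph{Realisation functors in tilting theory}, Math. Z. \textbf{288} (2018), 965--1028.

\bibitem[Ri]{Ri} J.~Rickard, \emph{Morita theory for derived categories}, J. London Math. Soc. \textbf{39} (1989), 436--456.

\bibitem[Ro]{Ro} P.~Roberts, \emph{Two applications of dualizing complexes over local rings}, Ann. Sci. \'Ecole Norm. Sup. \textbf{9} (1976), 103--106.

\bibitem[\v{S}]{St} J.~\v{S}\v{t}ov\'{\i}\v{c}ek, \emph{Derived equivalences induced by big cotilting modules}, Adv. Math. \textbf{263} (2014), 45--87.

\bibitem[Ta]{Ta} R.~Takahashi, \emph{Faltings' annihilator theorem and t-structures of derived categories}, Math. Z. \textbf{304} (2023).

\bibitem[Vi]{Vi} S.~Virili, \emph{Morita theory for stable derivators}, arXiv:1807.01505.

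\bibitem[Y]{Y} A.~Yekutieli, \emph{Dualizing complexes, Morita equivalence and the derived Picard group of a ring}, J. London Math. Soc. \textbf{60} (1999), 723--746.

\end{thebibliography}

\end{document}
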